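\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\Gr}{G_{\rm r}}
\newcommand{\Ga}{G_{\rm a}}
\newcommand{\pin}{\phi^{\rm in}}
\newcommand{\pout}{\phi^{\rm out}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{center}
{\Large\bf A matrix construction of interacting quantum fields with
indefinite metric on globally hyperbolic space-times}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract.}
Gottschalk and Thaler constructed local, covariant quantum fields with
indefinite metric on globally hyperbolic space-times, whose ``in''- and
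``out''-fields both obey the canonical commutation relations (CCR). We give
a short proof of this result under weaker hypotheses. Every field is
assigned a triangular $2\times2$ matrix of functions, and the truncated
vacuum expectation values are integrals of the corner entry of a product.
Locality and the CCR then follow from one matrix commutator, and scattering
is conjugation by a constant matrix. On de Sitter space-time an energy
inequality gives the exact range of masses for which the construction
applies. This corrects the earlier criterion for light fields.

\medskip
\noindent{\bf Keywords:} {\it Curved space-time, indefinite metric,
Yang--Feldman equations, non quasi-free states, de Sitter space-time.}}

\section{Introduction}

On a time-dependent background an interacting field that starts in a
quasi-free state need not end in one. Gottschalk and Thaler \cite{GT}
studied this effect in a solvable model, derived from the indefinite metric
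theories of \cite{AGW,AG}. Their main result is that an {\it ansatz} for the
current, combined with the Yang--Feldman equations \cite{YF} and a quasi-free
``in''-field, has a unique solution; that the solution is Hermitean,
covariant and local; and that its ``out''-field satisfies the Klein--Gordon
equation and the CCR \cite[Theorems 3.2, 4.1, 5.1]{GT}.

The proof in \cite{GT} builds the Wightman functions by induction over their
arguments, establishes locality by distinguishing five causal configurations,
and finds the scattering matrix from telescoping sums. We know of no other
proof for this model. The closest later work is that of Gottschalk and Hack
\cite{GH}, who obtain the corresponding properties in perturbative
$\phi^p$-theory from retarded products and the Glaser--Lehmann--Zimmermann
relations.

Our proof rests on assigning to $\pin(f)+j(u)$, where $j$ is the current, the
matrix
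\[
\begin{pmatrix}D^-f&u\\0&D^+f\end{pmatrix}.
\]
Incoming fields are diagonal and currents are nilpotent, which solves the
{\it ansatz} (Section 3). A single commutator gives locality (Section 4) and
the CCR for both asymptotic fields (Section 5). The three theorems are thus
obtained, with no induction and no case analysis, as Theorems \ref{T1},
\ref{T2} and \ref{T3} below. We use only the first of the two dispersion
hypotheses of \cite{GT} (Section 2). The matrices also give the scattering
amplitudes and, whenever the ``out''-field is quasi-free, a scattering
operator on the whole state space.

The two supplementary theorems of \cite{GT} are treated as well. For
stationary backgrounds we avoid products of distributions (Section 6). For de
Sitter space-time we replace the hypergeometric and Peter--Weyl expansions by
an energy inequality (Section 7). Both statements need an amendment. In the
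first, the two arguments of the two-point function must be interchanged. The
second is false for small masses, and we prove a necessary and sufficient
criterion in its place.

Several ingredients are borrowed. Encoding a twisted Leibniz rule in
triangular matrices is an old device, familiar from divided differences
\cite{Op}. The passage from truncated functions to operators is the usual
GNS construction with indefinite metric \cite{MS,AG}, together with the
observation of \cite[Lemma 5.2]{GT} on commutators; both are proved in
Appendix A. The decay rates behind Section 7 are known \cite{Va}, and were
derived by energy methods for flat spatial sections in \cite{NS}.

\section{The {\it ansatz} and the asymptotic condition}

Let $(\M,g)$ be a time-oriented globally hyperbolic space-time of dimension
$d$, with volume element $dy$. Let $\mathcal G$ be its group of isometries
preserving the time orientation. Put $f_\alpha=f\circ\alpha^{-1}$,
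$\D=C_0^\infty(\M,\C)$ and $P=\Box+m^2$ with $m>0$. We use the following
standard facts \cite{Di,BGP}. There are unique real, continuous operators
$\Gr,\Ga:\D\to C^\infty(\M)$ with $PG_{\rm r/a}f=G_{\rm r/a}Pf=f$ and
\begin{equation}\label{supp}
\supp\Gr f\subset J^-(\supp f),\qquad \supp\Ga f\subset J^+(\supp f).
\end{equation}
Here $J^\pm$ denote the causal future and past, and $G_{\rm r/a}f$ is the
kernel smeared in its first argument. These operators commute with
$\mathcal G$. For compact $K$ the set $J^+(K)\cap J^-(K)$ is compact. We put
$D=\Gr-\Ga$ and $D(f,h)=\int (Df)h\,dy$.

Fix a $\mathcal G$-invariant bidistribution $D^+$ which solves the
Klein--Gordon equation in each argument and satisfies $D^+(\bar f,f)\ge0$ and
\begin{equation}\label{Dpm}
D^-(f,h):=D^+(h,f)=\overline{D^+(\bar f,\bar h)},\qquad D^+-D^-=i\kappa D.
\end{equation}
The real constant $\kappa\ne0$ is a normalization; both $\kappa=2$ and
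$\kappa=1$ occur in \cite{GT}. We write $D^\pm f=D^\pm(f,\cdot)$, so that
$\overline{D^+f}=D^-\bar f$.

The parameters of the model are $c>0$ and real numbers $b_n$, $n\ge3$. Set
$b_1=b_2=0$ and $N=\{n:b_n\ne0\}$; a term with coefficient $b_n=0$ is always
read as zero. The two-point function $w$ is either $cD^+$, as in \cite{GT},
or $cD^-$. This choice matters only in Section 6.

\begin{condition}\label{disp}
$D^+f\in L^n(\M)$ for all $f\in\D$ and $n\in N$.
\end{condition}

We assume this in Sections 3--6. It is implied by part (i) of
\cite[Condition 3.1]{GT}. Part (ii), a domination hypothesis, serves there to
obtain continuity, but continuity is automatic:

\begin{lemma}\label{Ln}
For $n\in N$, the operators $D^\pm,\Gr,\Ga$ map $\D$ continuously to
$L^n(\M)$.
\end{lemma}

Indeed, $D^-f$ and $Df$ lie in $L^n$ by (\ref{Dpm}). The smooth functions
$\Gr f$ and $\Ga f$ are bounded on the compact set
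$J^+(\supp f)\cap J^-(\supp f)$. At any other point one of them vanishes, so
both are bounded by $|Df|$. Thus all four operators take values in $L^n$.
They are continuous into $\D'$, so the closed graph theorem applies on each
Fr\'echet space of test functions supported in a fixed compact set. This
proves the lemma.

The Yang--Feldman equations
\begin{equation}\label{YF}
\phi(f)=\pin(f)+j(\Gr f)=\pout(f)+j(\Ga f)
\end{equation}
require the current to be smeared with functions from
$\mathcal E=\Gr\D+\Ga\D$, a space that contains $\D$. We label the field
$\Phi(x)=\pin(f)+j(u)$ by $x=(f,u)\in\X:=\D\oplus\mathcal E$. Then
(\ref{YF}) amounts to
\begin{equation}\label{labels}
\begin{aligned}
\pin(f)&=\Phi(f,0),&\qquad \phi(f)&=\Phi(f,\Gr f),\\
\pout(f)&=\Phi(f,Df),& j(u)&=\Phi(0,u).
\end{aligned}
\end{equation}
The labels of $\pin$, $\phi$ and $\pout$ span $\X$. A family of mixed
truncated functions obeying (\ref{YF}) in every argument is therefore the
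same as a sequence of $n$-linear forms $W_n^T$ on $\X$. The Wightman
functions are
\begin{equation}\label{part}
W(x_1\cdots x_n)=\sum_\pi\prod_{B\in\pi}W^T_{|B|}(x_B),\qquad W(1)=1,
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,n\}$ and $x_B$ lists the
$x_l$, $l\in B$, in their original order.

We write $\langle\cdots\rangle^T$ for $W_n^T$ evaluated on the labels of the
fields shown. The {\it ansatz} of \cite{GT}, including the initial condition,
is the following.
\begin{itemize}
\item[(A1)] $\langle\phi(f)\rangle^T=0$ and
$\langle\phi(f)\phi(h)\rangle^T=w(f,h)$.
\item[(A2)] With one current, in position $k$,
\[
\langle\phi(f_1)\cdots j(u)\cdots\phi(f_n)\rangle^T
=b_n\int_\M u\prod_{l<k}D^-f_l\prod_{l>k}D^+f_l\,dy .
\]
\item[(A3)] A truncated function of local fields and at least two currents
vanishes.
\item[(A4)] $\langle\pin(f_1)\cdots\pin(f_n)\rangle^T=0$ for $n\ge3$.
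\end{itemize}
The relation $j(f)=\phi(Pf)$ is also required. It will be verified in
Theorem \ref{T3}.

\section{Solution for the Wightman functions}

For $x=(f,u)\in\X$ define the matrix-valued function
\[
M(x)=\begin{pmatrix}D^-f&u\\0&D^+f\end{pmatrix}.
\]

\begin{theorem}\label{T1}
The {\it ansatz} (A1)--(A4) has exactly one solution, namely
\begin{equation}\label{sol}
W_n^T(x_1,\dots,x_n)=\delta_{n2}\,w(f_1,f_2)
+b_n\int_\M\big[M(x_1)\cdots M(x_n)\big]_{12}\,dy,
\end{equation}
where $x_l=(f_l,u_l)$. The mixed vacuum expectation values of $\pin$, $\phi$
and $\pout$ are distributions.
\end{theorem}

The corner entry in (\ref{sol}) is
\begin{equation}\label{corner}
\sum_{k=1}^n u_k\prod_{l<k}D^-f_l\prod_{l>k}D^+f_l ,
\end{equation}
so the choice $u_k=\Gr f_k$ gives the Wightman functions of \cite{GT}. By
Lemma \ref{Ln} and H\"older's inequality the integral converges, and for the
fields $\pin,\phi,\pout$ it is continuous in each test function. The kernel
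theorem then yields distributions on $\M^n$.

Property (A1) holds because $b_1=b_2=0$. A current has a strictly upper
triangular matrix. One such factor leaves a single term of (\ref{corner}),
which is (A2), and two leave none, which is (A3). Incoming fields have
diagonal matrices, which gives (A4).

For uniqueness, take the difference of two solutions. Every $\Phi(x)$ is a
local field plus a current, so by (A2) and (A3) the difference vanishes as
soon as one argument is a current. It therefore depends only on
$f_1,\dots,f_n$. Evaluated on local fields it is zero for $n\le2$ by (A1),
and evaluated on incoming fields it is zero for $n\ge3$ by (A4). This proves
Theorem \ref{T1}.

\section{Hermiticity, covariance and locality}

\begin{theorem}\label{T2}
The Wightman functions of Theorem \ref{T1} are Hermitean and
$\mathcal G$-invariant. They are the vacuum expectation values of covariant
fields on a non-degenerate inner product space $\V$. If $\supp f$ and
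$\supp h$ are space-like separated, then $[\phi(f),\phi(h)]=0$ on $\V$.
\end{theorem}

We pass to operators by means of the following lemma, proved in Appendix A.

\begin{lemma}\label{GNS}
Let $W^T_n$ be $n$-linear forms on $\X$ with
$\overline{W_n^T(x_1,\dots,x_n)}=W_n^T(\bar x_n,\dots,\bar x_1)$. There are a
non-degenerate inner product space $\V$, a cyclic vector $\Psi_0$ and
operators $\Phi(x)$, linear in $x$ and with adjoint $\Phi(\bar x)$, whose
vacuum expectation values are (\ref{part}). Moreover:
\begin{itemize}
\item[(a)] If all $W_n^T$ vanish whenever $x$ is an argument, then
$\Phi(x)=0$.
\item[(b)] If $W_n^T(\dots,x,x',\dots)=W_n^T(\dots,x',x,\dots)$ for all
$n\ge3$, then $[\Phi(x),\Phi(x')]=W_2^T(x,x')-W_2^T(x',x)$.
\item[(c)] If a linear bijection $\theta$ of $\X$ commutes with conjugation
and preserves all $W_n^T$, there is a unique unitary operator $U$ on $\V$
with $U\Psi_0=\Psi_0$ and $U\Phi(x)U^{-1}=\Phi(\theta x)$.
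\end{itemize}
\end{lemma}

Complex conjugation followed by exchange of the diagonal entries reverses
products of upper triangular matrices, and it sends $M(x)$ to $M(\bar x)$.
Since also $\overline{w(f,h)}=w(\bar h,\bar f)$, the forms (\ref{sol}) are
Hermitean and the lemma applies. They are invariant because
$M(x_\alpha)=M(x)\circ\alpha^{-1}$ and $dy$ is invariant. Part (c) provides
the unitary representation of $\mathcal G$.

Next, multiplying two matrices and using (\ref{Dpm}) gives
\[
[M(f,u),M(h,v)]=i\kappa\,(u\,Dh-v\,Df)\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
Commuting matrices may be interchanged in (\ref{sol}). Hence, by part (b),
\begin{equation}\label{comm}
u\,Dh=v\,Df\quad\Longrightarrow\quad
[\Phi(f,u),\Phi(h,v)]=\pm i\kappa c\,D(f,h),
\end{equation}
where the sign is that of $w=cD^\pm$. For two local fields,
\[
u\,Dh-v\,Df=\Ga f\,\Gr h-\Gr f\,\Ga h .
\]
By (\ref{supp}), a point at which either product is non-zero lies in the
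causal future of one support and the causal past of the other. For space-like
separated supports there is no such point, and $D(f,h)=0$ as well. So
(\ref{comm}) gives $[\phi(f),\phi(h)]=0$, and Theorem \ref{T2} is proved.

\section{Asymptotic fields and scattering}

\begin{theorem}\label{T3}
On all of $\V$ one has $\phi(Pf)=j(f)$ and, for $a={\rm in},{\rm out}$,
\[
\phi^a(Pf)=0,\qquad[\phi^a(f),\phi^a(h)]=\pm i\kappa c\,D(f,h).
\]
\end{theorem}

Since $M(Pf,0)=0$ and $w$ solves the Klein--Gordon equation in each argument,
Lemma \ref{GNS}(a) gives $\Phi(Pf,0)=0$. The three field equations now follow
from (\ref{labels}), because $DPf=0$ and $\Gr Pf=f$. The hypothesis of
(\ref{comm}) reads $0=0$ for incoming fields and $Df\,Dh=Dh\,Df$ for outgoing
ones. This proves Theorem \ref{T3}, and with it the main result of \cite{GT}.

\begin{theorem}\label{T4}
For $n\ge3$ and $0\le k<n$,
\begin{multline}\label{Smat}
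\langle\pin(f_1)\cdots\pin(f_k)\pout(f_{k+1})\cdots\pout(f_n)\rangle^T\\
=\frac{b_n}{i\kappa}\int_\M\prod_{l\le k}D^-f_l\,
\Big(\prod_{l>k}D^+f_l-\prod_{l>k}D^-f_l\Big)\,dy .
\end{multline}
The ``out''-field is quasi-free if and only if
$\int_\M\prod_{l=1}^nD^+f_l\,dy$ is real for all $n\in N$ and all real $f_l$.
This holds if and only if some unitary operator $V$ on $\V$ satisfies
$V\Psi_0=\Psi_0$ and $V\pin V^{-1}=\pout$.
\end{theorem}

Let $S=\left(\begin{smallmatrix}1&1/(i\kappa)\\0&1\end{smallmatrix}\right)$.
For upper triangular $A$, the map $A\mapsto SAS^{-1}$ keeps the diagonal and
adds $(A_{22}-A_{11})/(i\kappa)$ to the corner. Hence the bijection
$\theta(f,u)=(f,u+Df)$, which turns incoming into outgoing labels, satisfies
\[
M(\theta x)=S\,M(x)\,S^{-1}.
\]
A product of outgoing matrices is thus the conjugate of a diagonal matrix.
This gives (\ref{Smat}), and the case $k=0$ gives the first equivalence.

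For arbitrary labels, the same rule shows that applying $\theta$ to all
arguments changes $W_n^T$ by the right-hand side of (\ref{Smat}) with $k=0$.
If the ``out''-field is quasi-free, then $\theta$ preserves all $W_n^T$, and
Lemma \ref{GNS}(c) supplies $V$. Conversely, $V$ identifies the vacuum
expectation values of $\pout$ with those of $\pin$. This proves the theorem.

\section{Stationary backgrounds}

Suppose that $\mathcal G$ contains a one-parameter group of time
translations, written $f\mapsto f_t$ and implemented by $U(t)$. Let
$H_\epsilon$ be the class of bounded continuous functions of $t\in\R$, with
values in a Banach space, that contain only frequencies $e^{iEt}$ with
$E\ge\epsilon$, in the sense of distributions. By the Paley--Wiener theorem,
$F\in H_\epsilon$ exactly when $e^{-i\epsilon t}F(t)$ is the boundary value
of a bounded holomorphic function on the upper half-plane, namely its Poisson
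integral. Consequently a bounded multilinear expression in functions of
classes $H_{\epsilon_1},\dots,H_{\epsilon_k}$ is of class
$H_{\epsilon_1+\dots+\epsilon_k}$.

The functions $t\mapsto D^+(f_t,h)$ are bounded, by positivity and the
Cauchy--Schwarz inequality. The spectral hypothesis of \cite{GT} is that they
all belong to $H_\epsilon$ for some fixed $\epsilon>0$.

\begin{theorem}\label{T5}
Under this hypothesis the ``in''- and ``out''-representations are unitarily
equivalent, and both are positive semi-definite. For $w=cD^-$ the whole
theory satisfies the spectral condition:
$t\mapsto\langle\Psi,U(t)\Psi'\rangle$ belongs to $H_0$ for all
$\Psi,\Psi'\in\V$.
\end{theorem}

Let $n\in N$. The $L^n$-valued function $t\mapsto(D^+f)_t=D^+f_t$ is
continuous by Lemma \ref{Ln} and has constant norm. Pairing with test
functions shows that it lies in $H_\epsilon$. By conjugation, so does
$t\mapsto(D^-f)_{-t}$.

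The function $t\mapsto\int\prod_{l=1}^n(D^+f_l)_t\,dy$ is constant and lies
in $H_{n\epsilon}$, so it vanishes. Theorem \ref{T4} gives the equivalence.
Both asymptotic fields then have the vacuum expectation values of the free
field with positive two-point function $w$, and these are positive
\cite{Wa}.

Now translate the last $n-k$ arguments of $W_n^T$ by $t$, where $0<k<n$. Let
$A$ be the product of the first $k$ matrices and $B$ the product of the
others. By invariance of $dy$, the result is
\[
b_n\int_\M\big((A_{11})_{-t}\,B_{12}+A_{12}\,(B_{22})_t\big)\,dy .
\]
This lies in $H_\epsilon$, since $A_{11}$ is a product of functions $D^-f_l$
and $B_{22}$ is a product of functions $D^+f_l$. The two-point function
$w(f,h_t)=cD^+(h_t,f)$ lies in $H_\epsilon$ too. By (\ref{part}),
$\langle\Psi,U(t)\Psi'\rangle$ is a polynomial in finitely many such
functions, and so belongs to $H_0$. This proves Theorem \ref{T5}.

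With $w=cD^+$ the two-point function would carry negative frequencies, while
the higher truncated functions would still carry positive ones. The spectral
assertion of \cite[Theorem 6.2]{GT} must therefore be read with $w=cD^-$.

\section{Dispersion on de Sitter space-time}

Let $\M$ be de Sitter space-time of dimension $d\ge2$ and radius $r$, and let
$D^+$ be the Bunch--Davies two-point function \cite{CT,BD}.

\begin{theorem}\label{T6}
Let $n\ge3$. Then $D^+f\in L^n(\M)$ for all $f\in\D$ if and only if
\begin{equation}\label{mass}
m^2r^2>\beta(d-1-\beta),\qquad\text{where }\beta=(d-1)/n .
\end{equation}
In that case part (ii) of \cite[Condition 3.1]{GT} also holds for this $n$.
\end{theorem}

Rescale so that $r=1$. Then $g=dt^2-\cosh^2t\,d\Omega^2$ on
$\R\times\mathbb S^{d-1}$, the volume element is
$\cosh^{d-1}t\,dt\,d\Omega$, and the Klein--Gordon equation is
\begin{equation}\label{KG}
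\ddot\psi+(d-1)\tanh t\,\dot\psi+m^2\psi-\cosh^{-2}t\,\Delta\psi=0 .
\end{equation}
Since $D^+$ is a Hadamard function, its wave front set contains no pair of
covectors one of which is zero \cite{Ra}. Hence $\psi=D^+f$ is a smooth
solution \cite[Theorem 8.2.12]{Ho}. By the closed graph theorem it depends
continuously on $f$ in $C^\infty(\M)$.

Assume (\ref{mass}), and choose $\gamma$ with $\beta<\gamma<(d-1)/2$ and
$m^2>\gamma(d-1-\gamma)$. The function $v=e^{\gamma t}\psi$ satisfies
\[
\ddot v+p\,\dot v+q\,v-\cosh^{-2}t\,\Delta v=0,
\]
where
\[
p=(d-1)\tanh t-2\gamma,\qquad q=m^2+\gamma^2-\gamma(d-1)\tanh t .
\]
Here $q$ decreases to a positive limit, and $p\ge0$ for all $t$ beyond some
$t_0>0$. For these $t$, with norms in $L^2(\mathbb S^{d-1})$,
\begin{multline*}
\frac{d}{dt}\Big(\|\dot v\|^2+q\|v\|^2+\cosh^{-2}t\,\|\nabla v\|^2\Big)\\
=-2p\|\dot v\|^2+\dot q\,\|v\|^2
-\frac{2\tanh t}{\cosh^2t}\,\|\nabla v\|^2\le0 .
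\end{multline*}
So $\|v\|$ stays bounded as $t\to\infty$. The same applies to each
$\Delta^kv$, which solves the same equation. Sobolev's inequality and time
reflection give
\[
|D^+f|\le C(f)\,e^{-\gamma|t|},
\]
with $C$ a continuous seminorm on $\D$. As $n\gamma>d-1$, the right-hand side
lies in $L^n$. If $f_l\to0$, then $D^+f_l\to0$ pointwise with majorant
$\sup_lC(f_l)\,e^{-\gamma|t|}\in L^n$, which gives part (ii) of the condition
in \cite{GT}.

If (\ref{mass}) fails, then $m^2=\delta(d-1-\delta)$ for some
$0<\delta\le\beta$. For spatially constant $\psi$, equation (\ref{KG}) has a
regular singular point at $s=e^{-2t}=0$, with distinct exponents $\delta/2$
and $(d-1-\delta)/2$. It therefore has a solution with $e^{\delta t}\psi\to1$
as $t\to\infty$, and $\psi\notin L^n$ because $n\delta\le d-1$. Let $\chi(t)$
be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Then
$f=P(\chi\psi)$ lies in $\D$, with $\Ga f=\chi\psi$ and
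$\Gr f=(\chi-1)\psi$. Thus $Df=-\psi\notin L^n$, and by (\ref{Dpm}) at least
one of $D^+f$ and $D^+\bar f$ is not in $L^n$. This proves Theorem \ref{T6}.

The criterion of \cite[Theorem 7.1]{GT} is $(dn-2n-2d)/2>-1$, that is,
$\beta<(d-2)/2$. It implies (\ref{mass}) whenever $m^2r^2$ is at least the
conformal value $d(d-2)/4$, and is equivalent to (\ref{mass}) at that value.
It is not sufficient for all masses: $d=6$, $n=3$, $m^2r^2\le50/9$ is a
counterexample. The reason is that the asymptotic formula for the modes used
in \cite{GT} is uniform only on compact time intervals. On the other hand,
(\ref{mass}) admits every $n\ge3$ in every dimension once
$m^2r^2>2(d-1)^2/9$. For related infrared questions in perturbation theory,
see \cite{MMS}.

We close with a case in which the ``out''-field is indeed not quasi-free.
Take $d=3$, $r=1$, $m^2=3/4$ and $N=\{6\}$, so that (\ref{mass}) holds. In
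conformal time, $\cos\tau=1/\cosh t$, the volume element is
$\cos^{-3}\tau\,d\tau\,d\Omega$. For rotation invariant $f$ only the lowest
Bunch--Davies mode contributes \cite{CT}, and
$D^+f=z\,(\cos\tau)^{1/2}e^{\pm i\tau/2}$. Here $z$ is a non-zero multiple of
the integral of $f$ against the conjugate mode, so it takes every complex
value as $f$ runs through the real invariant test functions. Then
\[
\int_\M(D^+f)^6\,dy=4\pi z^6\int_{-\pi/2}^{\pi/2}e^{\pm3i\tau}\,d\tau
=-\frac{8\pi}{3}\,z^6
\]
is not always real, and Theorem \ref{T4} applies.

\appendix
\section{Proof of Lemma \ref{GNS}}

Let $\mathcal T$ be the tensor algebra over $\X$, with involution
$(x_1\cdots x_n)^*=\bar x_n\cdots\bar x_1$. Formula (\ref{part}) defines a
linear functional $W$ on $\mathcal T$. Reversing the order of the letters
permutes the partitions, so $W(a^*)=\overline{W(a)}$. The Hermitean form
$\langle a,b\rangle=W(a^*b)$ has a radical which is a left ideal. Let $\V$ be
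the quotient by this radical, $\Psi_0$ the class of $1$, and $\Phi(x)$ left
multiplication by $x$. These have the stated properties. By non-degeneracy,
an element $z\in\mathcal T$ acts as the scalar $\lambda$ as soon as
$W(azb)=\lambda W(ab)$ for all words $a,b$.

For (a), every partition has a block containing $x$, so $W(axb)=0$.

For (b), expand $W(axx'b)$ and $W(ax'xb)$ over the partitions of the same set
of letters. A partition contributes equally to both unless $x$ and $x'$ share
a block. By hypothesis it still contributes equally unless that block is
exactly $\{x,x'\}$. Summing over the partitions of the remaining letters
gives
\[
W\big(a(xx'-x'x)b\big)=\big(W_2^T(x,x')-W_2^T(x',x)\big)\,W(ab).
\]

For (c), $\theta$ extends to a $*$-automorphism of $\mathcal T$ that
preserves $W$, and hence the radical. It descends to the required operator
$U$, which is unique because $\Psi_0$ is cyclic. This proves the lemma.

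\end{document}
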